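\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\EE}{\mathcal E}

\title[Excited states of the NLS-$\delta$ equation on a star graph]
{A short proof of the stability and instability of excited states for the NLS-$\delta$ equation\\ on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55, 81Q35, 37K45; Secondary: 35B35.}
\keywords{Nonlinear Schr\"odinger equation, star graph, point interaction, standing wave, orbital stability, Jacobi identity, logarithmic convexity.}

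\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Angulo Pava and Goloshchapova on standing waves with bumps and tails for the focusing NLS equation on a star graph with a $\delta$-vertex. Two explicit test functions show that these waves are orbitally unstable for every power $p>1$ and every admissible frequency. Completing a square and computing the slope of the mass give their stability under partially symmetric perturbations, in the known range. The passage from the second variation to the nonlinear flow is also proved directly. No eigenvalue is counted or constructed, and the only result on the equation that we quote is local well-posedness.
\end{abstract}

\maketitle

\section{Introduction}

On the graph $\mathcal G$ formed by $N\ge3$ copies of $[0,\infty)$ with a common origin, consider the NLS-$\delta$ equation
\begin{equation}\label{NLS}
i\partial_t\bb U-\bb H^\alpha_\delta\bb U+|\bb U|^{p-1}\bb U=0,\qquad p>1,\quad \alpha\in\mathbb R\setminus\{0\}.
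\end{equation}
Here $\bb U=(u_j)_{j=1}^N$, powers and products are taken edge by edge, and $\bb H^\alpha_\delta$ is the operator $-d^2/dx^2$ with the vertex conditions
\begin{equation}\label{vertex}
v_1(0)=\dots=v_N(0),\qquad \sum_{j=1}^Nv_j'(0)=\alpha v_1(0).
\end{equation}

Adami, Cacciapuoti, Finco and Noja \cite{ACFN} found all the standing waves $e^{i\omega t}\bb\Phi^\alpha_k$ of \eqref{NLS}. Their profiles, recalled in \eqref{Phi}, are indexed by $0\le k\le\left[\frac{N-1}2\right]$. For $k\geq1$ the profile is monotone on some edges (\emph{tails}) and has an interior maximum on the others (\emph{bumps}). These are the \emph{excited states}; see \cite{KNP} for a survey. We prove the following result, where $\EE$ is the energy space and $\EE_k$ is the subspace of functions with the symmetry of $\bb\Phi_k^\alpha$.

\begin{theorem}\label{main}
Let $\alpha\ne0$, $p>1$, $1\le k\le\left[\frac{N-1}2\right]$ and $\omega>\frac{\alpha^2}{(N-2k)^2}$.
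\begin{enumerate}
\item[(i)] The wave $e^{i\omega t}\bb\Phi^\alpha_k$ is orbitally unstable in $\EE$. If $\alpha<0$, it is orbitally unstable already in $\EE_k$.
\item[(ii)] If $\alpha>0$, its behavior in $\EE_k$ is as follows.
\begin{enumerate}
\item[1)] For $1<p\le3$ it is orbitally stable.
\item[2)] For $3<p<5$ there is $\hat\omega_k>\frac{\alpha^2}{(N-2k)^2}$ such that it is orbitally unstable when $\omega<\hat\omega_k$ and orbitally stable when $\omega>\hat\omega_k$.
\item[3)] For $p\ge5$ it is orbitally unstable.
\end{enumerate}
\end{enumerate}
\end{theorem}

This contains the main theorem of Angulo Pava and Goloshchapova \cite[Theorem 1.1]{AG}, which consists of the stability assertions in (ii) and of instability in $\EE$ for part of the parameter range. Their proof computes the Morse index of the linearization in $\EE_k$, using deficiency indices at $\alpha=0$, analytic perturbation of the zero eigenvalue, and continuation of Riesz projections. It then applies the theorems of Grillakis, Shatah and Strauss \cite{GSS} and of Ohta \cite{Oh}. Instability in $\EE$ for all parameters is due to Kairzhan \cite{Ka}, who finds the Morse index through a Sturm theory for star graphs and applies a theorem of Grillakis \cite{Gr}.

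The proof below uses neither the Morse index nor these abstract theorems. It rests on the sign of the second variation of the action on real functions orthogonal to the profile. For each sign of $\alpha$ we write down a function on which this form is negative (Proposition \ref{neg}). A pair of scalar differential inequalities turns any such function into nonlinear instability (Section \ref{crit-proof}). This proves (i), with no slope condition and no information on the kernel of the linearization. The slope is needed only for (ii).

Several ingredients come from earlier work. Lemma \ref{jacobi} is Jacobi's classical completion of the square. Both of its identities occur in \cite{AG}; the second appears in the Appendix there, where it gives an index bound that is not used for the main theorem. The slope computation is that of \cite{AG}, in a more convenient variable. The use of $\partial_\omega\bb\Phi^\alpha_k$ and the Lyapunov argument for stability are those of \cite{We,GSS}. On $\mathbb R^n$, the analogue of our instability criterion was proved by Ackermann and Weth \cite[Theorem 1.7]{AW}. Our proof of it adapts to \eqref{NLS} the virial and logarithmic convexity arguments known for linear problems in plasma physics and elasticity \cite{LMP,KP}.

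\begin{notation}
We write $(\bb U,\bb V)_2=\operatorname{Re}\sum_j\int_0^\infty u_j\overline{v_j}\,dx$, and $\|\cdot\|_q$ for the norm of $L^q(\mathcal G)$. The spaces
\begin{align*}
\EE&=\{\bb V\in H^1(\mathbb R_+;\mathbb C^N):\ v_1(0)=\dots=v_N(0)\},\\
\EE_k&=\{\bb V\in\EE:\ v_1=\dots=v_k,\ \ v_{k+1}=\dots=v_N\}
\end{align*}
carry the norm $\|\bb V\|^2=\|\bb V'\|_2^2+\omega\|\bb V\|_2^2$, which is equivalent to the $H^1$ norm. The dual of $\EE$ is $\EE'$. A dot denotes a time derivative.
\end{notation}

\section{Preliminaries}

\subsection{Well-posedness}
The mass and the action are
\[
M(\bb U)=\|\bb U\|_2^2,\qquad
S(\bb U)=\tfrac12\|\bb U\|^2+\tfrac\alpha2|u_1(0)|^2-\tfrac1{p+1}\|\bb U\|_{p+1}^{p+1},
\]
and \eqref{NLS} reads $i\dot{\bb U}=S'(\bb U)-\omega\bb U$. We use the standard local theory \cite[Propositions 2.1 and 2.2]{ACFN}; see also \cite[Section 3.7]{Caz}.

\begin{theorem}\label{lwp}
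Each $\bb U_0\in\EE$ is the initial value of a unique maximal solution $\bb U\in C(I,\EE)\cap C^1(I,\EE')$ of \eqref{NLS}. This solution conserves $M$ and $S$, and $I=\mathbb R$ if it is bounded in $\EE$.
\end{theorem}

Permutations of the edges map solutions to solutions, so by uniqueness the flow preserves $\EE_k$.

\subsection{The standing waves}
Fix $\alpha,p,k,\omega$ as in Theorem \ref{main}, and put
\[
\sigma=\frac{\alpha}{(N-2k)\sqrt\omega}\in(-1,1),\qquad a_k=-\tanh^{-1}\sigma .
\]
The profile $\bb\Phi=\bb\Phi_k^\alpha=(\varphi_j)_{j=1}^N$ is
\begin{equation}\label{Phi}
\varphi_j(x)=\Big[\tfrac{(p+1)\omega}2\sech^2\Big(\tfrac{(p-1)\sqrt\omega}2x\mp a_k\Big)\Big]^{\frac1{p-1}},
\end{equation}
with the upper sign for $j\le k$ and the lower sign for $j>k$. With the same convention,
\begin{equation}\label{values}
\varphi_j''=\omega\varphi_j-\varphi_j^p,\qquad
\varphi_j(0)^{p-1}=\tfrac{(p+1)\omega}2(1-\sigma^2),\qquad
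\frac{\varphi_j'(0)}{\varphi_j(0)}=\mp\sigma\sqrt\omega .
\end{equation}
Hence $\bb\Phi$ satisfies \eqref{vertex}, and $S'(\bb\Phi)=0$.

The bumps are the edges $j\le k$ if $\alpha<0$, and the edges $j>k$ if $\alpha>0$. On a bump, $\varphi_j'$ has exactly one zero, which is simple and lies at
\[
b=\frac{2|a_k|}{(p-1)\sqrt\omega}>0.
\]
On a tail, $\varphi'_j<0$ on $[0,\infty)$. Both $\varphi_j'/\varphi_j$ and $\varphi_j''/\varphi_j'$ tend to $-\sqrt\omega$ at infinity.

\section{Orbital stability and instability of the excited states}

From now on $X$ denotes either $\EE$ or $\EE_k$, and $d(\bb U)=\inf_{\theta\in\mathbb R}\|\bb U-e^{i\theta}\bb\Phi\|$.

\begin{definition}
The wave $e^{i\omega t}\bb\Phi$ is \emph{orbitally stable} in $X$ if, given $\varepsilon>0$, all solutions starting in $X$ close enough to $\bb\Phi$ are global and satisfy $\sup_{t\in\mathbb R} d(\bb U(t))\le\varepsilon$. If this fails, it is \emph{orbitally unstable} in $X$.
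\end{definition}

In particular, instability in $\EE_k$ implies instability in $\EE$.

\subsection{Stability framework}
For real $\bb V\in\EE$ let
\begin{align*}
Q_1(\bb V)&=\|\bb V\|^2+\alpha v_1(0)^2-p(\bb\Phi^{p-1}\bb V,\bb V)_2,\\
Q_2(\bb V)&=\|\bb V\|^2+\alpha v_1(0)^2-(\bb\Phi^{p-1}\bb V,\bb V)_2 .
\end{align*}
These are the second variations of $S$ at $\bb\Phi$ in the directions $\bb V$ and $i\bb V$. We use the same letters for the associated bilinear forms, and set
\[
T(X)=\{\bb V\in X:\ \bb V\text{ is real and }(\bb V,\bb\Phi)_2=0\}.
\]
The following criterion is proved in Section \ref{crit-proof}.

\begin{theorem}\label{crit}
\begin{enumerate}
\item[(i)] If $Q_1>0$ on $T(X)\setminus\{\bb0\}$, then $e^{i\omega t}\bb\Phi$ is orbitally stable in $X$.
\item[(ii)] If $Q_1(\bb W)<0$ for some $\bb W\in T(X)$, then $e^{i\omega t}\bb\Phi$ is orbitally unstable in $X$.
\end{enumerate}
\end{theorem}

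\subsection{Sign properties of $Q_1$ and $Q_2$}

\begin{lemma}\label{jacobi}
Let $\bb V\in\EE$ be real.
\begin{enumerate}
\item[(i)] $Q_2(\bb V)\ge0$, with equality only for multiples of $\bb\Phi$.
\item[(ii)] If $v_j(b)=0$ on every bump, then
\begin{equation}\label{square}
Q_1(\bb V)=\sum_{j=1}^N\int_0^\infty\Big(v_j'-\frac{\varphi_j''}{\varphi_j'}v_j\Big)^2dx
+\alpha\,\frac{(p-1)(1-\sigma^2)}{2\sigma^2}\,v_1(0)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $h''=qh$, then wherever $h\ne0$,
\[
(v')^2+qv^2=\Big(v'-\frac{h'}hv\Big)^2+\Big(\frac{h'}hv^2\Big)'.
\]
The square vanishes on an interval exactly when $v/h$ is constant there. We integrate this identity over each edge and add. There are no boundary terms at infinity.

(i) Take $h=\varphi_j$ and $q=\omega-\varphi_j^{p-1}$. By \eqref{vertex}, the boundary terms at $0$ cancel $\alpha v_1(0)^2$, so only the squares remain. If they vanish, then $v_j=c_j\varphi_j$, and the $c_j$ are equal by continuity at the vertex.

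(ii) Take $h=\varphi_j'$ and $q=\omega-p\varphi_j^{p-1}$. On a bump, omit $(b-\epsilon,b+\epsilon)$ and let $\epsilon\to0$. The boundary terms at $b\pm\epsilon$ tend to zero, because there $h'/h=O(1/\epsilon)$ and $v_j^2\le\epsilon\int_{b-\epsilon}^{b+\epsilon}(v_j')^2dx=o(\epsilon)$. By \eqref{values} and $(N-2k)\sqrt\omega=\alpha/\sigma$, the coefficient of $v_1(0)^2$ is
\[
\alpha-\sum_{j=1}^N\frac{\varphi_j''(0)}{\varphi_j'(0)}
=\alpha-\frac\alpha{\sigma^2}\Big(1-\frac{p+1}2(1-\sigma^2)\Big)
=\alpha\,\frac{(p-1)(1-\sigma^2)}{2\sigma^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{neg}
The form $Q_1$ takes a negative value on $T(\EE_k)$ if $\alpha<0$, and on $T(\EE)$ if $\alpha>0$.
\end{proposition}

\begin{proof}
Let $\alpha<0$. Define
\[
w_j(x)=\begin{cases}
c\,\varphi_j'(x),& j\le k\text{ and }x>b,\\
\varphi_j'(x)/\varphi_j'(0),&\text{otherwise}.
\end{cases}
\]
Since $\varphi_j'(b)=0$ on the bumps, $\bb W\in\EE_k$ for every $c\in\mathbb R$. The integrals in \eqref{square} vanish and $w_1(0)=1$, so $Q_1(\bb W)<0$. As $\int_b^\infty\varphi_1\varphi_1'\,dx\ne0$, we can choose $c$ so that $(\bb W,\bb\Phi)_2=0$.

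Let $\alpha>0$. Since $N-k\ge2$, the last two edges carry the same bump $\varphi=\varphi_N$. Put
\[
\bb W=(0,\dots,0,w,-w),\qquad w=\varphi-c\varphi',\qquad c=\varphi(0)/\varphi'(0)>0.
\]
Then $w(0)=0$, so $\bb W\in T(\EE)$. From $-w''+\omega w-p\varphi^{p-1}w=-(p-1)\varphi^p$ we get
\[
Q_1(\bb W)=-2(p-1)\int_0^\infty\varphi^pw\,dx
=-2(p-1)\Big(\int_0^\infty\varphi^{p+1}dx+\frac{c\,\varphi(0)^{p+1}}{p+1}\Big)<0.\qedhere
\]
\end{proof}

For $\alpha>0$, the sign of $Q_1$ on $T(\EE_k)$ depends on the slope $J=\partial_\omega M(\bb\Phi)$.

\begin{proposition}\label{pos}
Let $\alpha>0$. If $J>0$, then $Q_1>0$ on $T(\EE_k)\setminus\{\bb0\}$. If $J<0$, then $Q_1$ takes a negative value on $T(\EE_k)$.
\end{proposition}

\begin{proof}
By \eqref{Phi}, $\omega\mapsto\bb\Phi$ is a $C^1$ curve in $\EE_k$. Put $\bb\Psi=\partial_\omega\bb\Phi$. Differentiating $S'(\bb\Phi)=0$ in $\omega$ gives, for real $\bb V\in\EE$,
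\[
Q_1(\bb\Psi,\bb V)=-(\bb\Phi,\bb V)_2,\qquad\text{and so}\qquad Q_1(\bb\Psi)=-J/2.
\]

Let $J>0$. By \eqref{square}, $Q_1\ge0$ on the real functions in $\EE_k$ with $v_N(b)=0$. Hence $\psi_N(b)\ne0$. Given $\bb V\in T(\EE_k)$, choose $c$ with $v_N(b)+c\psi_N(b)=0$. Then
\[
Q_1(\bb V)=Q_1(\bb V+c\bb\Psi)+c^2J/2\ge0.
\]
In case of equality $c=0$, so \eqref{square} applies to $\bb V$ and all its terms vanish. Thus $v_1(0)=0$, and $v_j/\varphi_j'$ is constant on each interval where $\varphi'_j\neq0$. It follows that $\bb V$ vanishes except on the parts $x>b$ of the bumps, where it is one and the same multiple of $\varphi_N'<0$. Since $(\bb V,\bb\Phi)_2=0$, we get $\bb V=\bb0$.

Let $J<0$. Then $\bb W=\bb\Phi+c\bb\Psi\in T(\EE_k)$ for $c=-2M(\bb\Phi)/J>0$, and
\[
Q_1(\bb W)=Q_1(\bb W,\bb\Phi)=-(p-1)\|\bb\Phi\|_{p+1}^{p+1}-cM(\bb\Phi)<0.\qedhere
\]
\end{proof}

\subsection{Slope analysis}

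\begin{proposition}\label{slope}
Let $\alpha>0$. Then $J>0$ for $1<p\le3$, and $J<0$ for $p\ge5$. For $3<p<5$ there is $\hat\omega_k>\frac{\alpha^2}{(N-2k)^2}$ such that $J$ has the sign of $\omega-\hat\omega_k$.
\end{proposition}

\begin{proof}
Put $r=\frac2{p-1}$. As $\omega$ increases through its range, $\sigma$ decreases from $1$ to $0$. Taking the hyperbolic tangent of the argument in \eqref{Phi} as the variable of integration, we find $M(\bb\Phi)=c_p\,\omega^{r-1/2}F(\sigma)$, where $c_p>0$ depends only on $p$ and
\[
F(\sigma)=N\int_0^1(1-\xi^2)^{r-1}d\xi+(N-2k)\int_0^\sigma(1-\xi^2)^{r-1}d\xi .
\]
Since $\partial_\omega\sigma=-\sigma/(2\omega)$, the slope $J$ has the sign of $f(\sigma)=(2r-1)F(\sigma)-\sigma F'(\sigma)$. Here $f(0)$ has the sign of $2r-1$, and
\[
f'(\sigma)=2(r-1)(N-2k)(1-\sigma^2)^{r-2}.
\]
If $p\le3$, then $f(0)>0$ and $f'\ge0$. If $p\ge5$, then $f(0)\le0$ and $f'<0$. If $3<p<5$, then $f(0)>0$ and $f'<0$, while $f(\sigma)\to-\infty$ as $\sigma\to1$ because $r-2<-1$. In this last case $f$ changes sign exactly once.
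\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Proposition \ref{neg} and Theorem \ref{crit}(ii). Assertion (ii) follows from Propositions \ref{pos} and \ref{slope} and Theorem \ref{crit} with $X=\EE_k$.
\end{proof}

\section{Proof of the stability criterion}\label{crit-proof}

Write $T=T(X)$. Throughout this section $d(\bb U)$ is small, and the constants $C$ and those implied by $O(\cdot)$ do not depend on $\bb U$ or $t$.

\subsection{Coordinates near the orbit}
We first recall why positivity implies coercivity.

\begin{lemma}\label{coercive}
Let $Q$ be $Q_1$ or $Q_2$. If $Q>0$ on $T\setminus\{\bb0\}$, then $\|\bb V\|^2\le CQ(\bb V)$ on $T$. In particular, this estimate holds for $Q_2$.
\end{lemma}

\begin{proof}
We have $Q(\bb V)=\|\bb V\|^2-K(\bb V)$, where $K$ is sequentially weakly continuous on $\EE$ because $\bb\Phi$ vanishes at infinity. If the estimate fails, there are $\bb V_n\in T$ with $\|\bb V_n\|=1$, $Q(\bb V_n)\to0$ and $\bb V_n\rightharpoonup\bb V\in T$. Then $K(\bb V)=1$, so $\bb V\ne\bb0$ and $Q(\bb V)\le0$, a contradiction. The last claim follows from Lemma \ref{jacobi}(i).
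\end{proof}

For $\bb U\in X$ near the orbit, let $\theta$ be the argument of the nonzero number $\sum_j\int_0^\infty u_j\varphi_j\,dx$. Then
\begin{equation}\label{coord}
\bb U=e^{i\theta}(\bb\Phi+\bb V),\qquad \bb V=s\bb\Phi+\bb A+i\bb B,\qquad s\in\mathbb R,\quad \bb A,\bb B\in T.
\end{equation}
Put $\rho=\|\bb V\|$, which is comparable to $|s|+\|\bb A\|+\|\bb B\|$. The phase $\theta$ minimizes the $L^2$ distance from $\bb U$ to the orbit. So if $\theta_0$ realizes $d(\bb U)$, then $|e^{i\theta}-e^{i\theta_0}|\,\|\bb\Phi\|_2\le2\|\bb U-e^{i\theta_0}\bb\Phi\|_2$, and therefore
\[
d(\bb U)\le\rho\le Cd(\bb U).
\]

Let $\kappa=\min(1,p-1)$, and let $\bb L_m\bb Y=Q_m(\bb Y,\cdot)$ for $m=1,2$. The real differential of $\zeta\mapsto|\zeta|^{p-1}\zeta$ is $\kappa$-H\"older on bounded subsets of $\mathbb C$, and $\EE\subset L^\infty(\mathcal G)$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
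S'(\bb\Phi+\bb V)=\bb L_1(s\bb\Phi+\bb A)+i\bb L_2\bb B+O(\rho^{1+\kappa})\quad\text{in }\EE'.
\end{equation}
Integrating along the segment from $\bb\Phi$ to $\bb\Phi+\bb V$, and expanding the mass, we obtain
\begin{align}
2\big(S(\bb U)-S(\bb\Phi)\big)&=Q_1(\bb A)+Q_2(\bb B)+O(|s|\rho+\rho^{2+\kappa}),\label{action}\\
M(\bb U)-M(\bb\Phi)&=2sM(\bb\Phi)+O(\rho^2).\label{mass}
\end{align}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{crit}(i)]
Let $D(\bb U)=|S(\bb U)-S(\bb\Phi)|+|M(\bb U)-M(\bb\Phi)|$. By \eqref{mass}, $|s|\le C(D(\bb U)+\rho^2)$. Lemma \ref{coercive} and \eqref{action} then give
\[
\rho^2\le C\big(|s|\rho+Q_1(\bb A)+Q_2(\bb B)\big)\le C\big(D(\bb U)+\rho^{2+\kappa}\big).
\]
Hence there is $\varepsilon_0>0$ such that $d(\bb U)^2\le CD(\bb U)$ whenever $\bb U\in X$ and $d(\bb U)\le\varepsilon_0$. Let $0<\varepsilon<\varepsilon_0$. For $\bb U_0\in X$ close to $\bb\Phi$ we have $d(\bb U_0)<\varepsilon$ and $CD(\bb U_0)<\varepsilon^2$. Since $D$ is conserved, the continuous function $d(\bb U(t))$ never reaches $\varepsilon$. The solution is thus bounded, and so global.
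\end{proof}

\subsection{Instability}
The idea is that the logarithm of a suitable weak norm of $\bb A$ is convex in time, up to small errors. Once this norm starts to grow, it keeps growing.

\begin{proof}[Proof of Theorem \ref{crit}(ii)]
Fix $\eta>0$ with $Q_1(\bb W)+\eta^2Q_2(\bb W)<0$. For small $\tau>0$ take
\[
\bb U_0=(1+s_0)\bb\Phi+\tau(1+i\eta)\bb W,
\]
with $s_0=O(\tau^2)$ chosen so that $M(\bb U_0)=M(\bb\Phi)$. By \eqref{action}, $S(\bb U_0)<S(\bb\Phi)$. Suppose that the wave is stable in $X$. Then, for any small $\varepsilon>0$, we can choose $\tau$ so that the solution is global and $\rho(t)\le\varepsilon$ for all $t$. The conservation laws, \eqref{mass} and \eqref{action} give, for all $t$,
\begin{equation}\label{below}
\rho>0,\qquad s=O(\rho^2),\qquad Q_1(\bb A)+Q_2(\bb B)\le C\rho^{2+\kappa}.
\end{equation}

\emph{Step 1: the equations for $\bb A$ and $\bb B$.}
By Theorem \ref{lwp}, the phase $\theta(t)$ can be chosen of class $C^1$, and
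\[
i\dot{\bb V}=S'(\bb\Phi+\bb V)+(\dot\theta-\omega)(\bb\Phi+\bb V)\quad\text{in }\EE'.
\]
Pair this equation with $\bb\Phi$. The left side vanishes because $(\bb B,\bb\Phi)_2=0$, so $\dot\theta-\omega=O(\rho)$ by \eqref{taylor}. Now restrict its imaginary and real parts to test functions in $T$, which removes the multiples of $\bb\Phi$. By \eqref{taylor} and \eqref{below},
\begin{equation}\label{system}
\dot{\bb A}=\bb L_2\bb B+O(\rho^{1+\kappa}),\qquad
\dot{\bb B}=-\bb L_1\bb A+O(\rho^{1+\kappa})
\end{equation}
in the dual space $T'$. Here $\bb A,\bb B\in C(\mathbb R,T)\cap C^1(\mathbb R,T')$.

\emph{Step 2: the weak norm.}
By Lemma \ref{coercive}, $Q_2$ is an equivalent scalar product on $T$. Let $\bb G\in C^1(\mathbb R,T)$ be the Riesz representative of $\bb A$, so that $Q_2(\bb G,\bb Y)=(\bb A,\bb Y)_2$ for all $\bb Y\in T$. Put $y=Q_2(\bb G)^{1/2}$. Then $y\le C\rho$, and
\begin{equation}\label{CS}
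(\bb A,\bb Y)_2^2\le y^2Q_2(\bb Y),\qquad \bb Y\in T.
\end{equation}
Taking $\bb Y=\bb A$ gives $\|\bb A\|_2^2\le Cy\rho$. Since $Q_2(\bb A)\le Q_1(\bb A)+C\|\bb A\|_2^2$, it follows from \eqref{below} that
\[
\rho^2\le C\big(s^2+Q_2(\bb A)+Q_2(\bb B)\big)\le C(y\rho+\rho^{2+\kappa}).
\]
For small $\varepsilon$ we conclude that $y$ and $\rho$ are comparable. In particular, $0<y\le C\varepsilon$.

\emph{Step 3: growth.}
Put $z=(\bb A,\bb B)_2/y^2$, so that $|z|\le C$. Pairing the first equation of \eqref{system} with $\bb G$ gives $y\dot y=(\bb A,\bb B)_2+O(y^{2+\kappa})$, that is,
\begin{equation}\label{y}
\dot y/y=z+O(y^\kappa).
\end{equation}
Next, using \eqref{system}, \eqref{below} and \eqref{CS} in turn,
\[
\frac d{dt}(\bb A,\bb B)_2=Q_2(\bb B)-Q_1(\bb A)+O(y^{2+\kappa})
\ge2Q_2(\bb B)-Cy^{2+\kappa}\ge2z^2y^2-Cy^{2+\kappa}.
\]
Together with \eqref{y}, this yields
\begin{equation}\label{z}
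\dot z\ge2z^2-Cy^\kappa-2z\,\dot y/y\ge-Cy^\kappa .
\end{equation}

Since $\bb A(0)=\tau\bb W$ and $\bb B(0)=\tau\eta\bb W$, the number $\lambda=z(0)/3$ is positive and independent of $\tau$ and $\varepsilon$. For small $\varepsilon$, \eqref{y} shows that $\dot y\ge\lambda y$ whenever $z\ge2\lambda$. If $z$ reached $2\lambda$ at a first time $t_*>0$, then \eqref{z} would give
\[
\lambda=z(0)-z(t_*)\le C\int_0^{t_*}y^\kappa\,dt
\le\frac C\lambda\int_0^{t_*}y^{\kappa-1}\dot y\,dt\le\frac{C\varepsilon^\kappa}{\kappa\lambda},
\]
which is false for small $\varepsilon$. Hence $z>2\lambda$ and $y(t)\ge y(0)e^{\lambda t}$ for all $t\ge0$. This contradicts $y\le C\varepsilon$.
\end{proof}

\end{document}
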